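\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\a}{\bm a}
\renewcommand{\v}{\bm v}
\newcommand{\x}{\bm x}
\newcommand{\w}{\bm w}
\newcommand{\e}{\bm e}
\newcommand{\g}{\bm g}
\newcommand{\z}{\bm z}
\newcommand{\Z}{\bm Z}
\newcommand{\Q}{\bm Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ind}{\mathbf 1}
\newcommand{\mstat}{m_{\mathrm{stat}}}
\newcommand{\ngl}{\mathrm{ngl}}
\DeclareMathOperator{\sign}{sign}
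\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spann}{span}

\title{A Sharp Statistical--Computational Gap\\ in Robust $1$-Bit Compressed Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We study the recovery of an $s$-sparse unit vector in $\R^n$ from noisy sign measurements when the probability of a bit flip is an unknown function of the entire measurement vector. If each bit is flipped with probability at most $(1-\beta)/2$, exhaustive search reaches accuracy $\eps$ from about $s/(\beta^2\eps)$ measurements. We give a polynomial-time decoder that needs $\min\{s^{1/2},\beta^{-1/2}\}$ times as many. For $n\ge 2s^2$, we prove that neither statistical query algorithms nor low-degree tests can improve this factor. We determine the corresponding factor for Tsybakov noise of every exponent $\alpha$. For $\alpha\le1/3$ it equals $s$, even at constant accuracy and constant signal-to-noise ratio. The upper and lower bounds agree in all parameters up to logarithmic factors. The upper bound holds for all isotropic log-concave measurement vectors, and the lower bounds hold already for Gaussian ones. The decoder takes subgradient steps on a hinge loss whose weights are chosen by semidefinite programming.

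\medskip
\noindent\textbf{Key words.} $1$-bit compressed sensing, reweighted hinge loss, Massart and Tsybakov noise, statistical queries, low-degree tests

\section{Introduction}\label{sec:intro}

The task of $1$-bit compressed sensing is to estimate an $s$-sparse unit vector $\x_0\in\R^n$ from observations
\begin{equation}\label{eq:model}
 y_i=\sigma_i\sign(\ip{\a_i}{\x_0}),\qquad i=1,\dots,m.
\end{equation}
The measurement vectors $\a_i$ are known, and the unknown signs $\sigma_i\in\{-1,+1\}$ describe bit flips. Genzel and Stollenwerk \cite{GS} showed that hinge loss minimization solves this problem under two correlation conditions on the noise, with a number of Gaussian measurements that is essentially linear in $s$. Among the problems they left open are weaker model assumptions, the best choice of loss, and sharp lower bounds against which a method can be judged.

Their analysis, like much of the literature, requires that the law of $\sigma_i$ depend on $\a_i$ only through $\ip{\a_i}{\x_0}$. This symmetry aligns the gradient of the expected loss with the signal. It is lost as soon as some measurement directions are more reliable than others, and hinge loss minimization then becomes inconsistent \cite{ABHU}. The standard models for such \emph{heterogeneous noise} are those of Massart and Tsybakov \cite{MN,Tsy}. They limit how close the flip probability comes to $1/2$ and otherwise leave it arbitrary. Exhaustive search works as well in these models as it does for symmetric noise, whereas the known efficient methods use substantially more samples. This leads to the question of the present paper:
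\begin{quote}\itshape
How many measurements does an efficient decoder need under heterogeneous noise? Can it match exhaustive search?
\end{quote}

\subsection{Main Contributions and Overview}

In general it cannot, at least in two standard models of efficient computation, and we determine the size of the gap. The noise is described by a level $\beta\in(0,1]$ and an exponent $\kappa\ge0$. The case $\kappa=0$ is Massart noise, and $\kappa>0$ is Tsybakov noise with exponent $\alpha=1/(1+\kappa)$.

\begin{theorem}[Informal]
Up to logarithmic factors, recovery of $\x_0$ to accuracy $\eps$ is possible if and only if $m$ exceeds $\mstat=s/(\beta^2\eps^{1+2\kappa})$. It is possible in polynomial time if $m$ exceeds $\Gamma\cdot\mstat$, where
\begin{equation}\label{eq:Gamma}
 \Gamma:=\min\Big\{s,\ \ s^{1/2+\kappa},\ \ (\beta\eps^\kappa)^{-\frac{1+2\kappa}{2-\kappa}}\Big\}
\end{equation}
and the last term is omitted for $\kappa\ge2$. If $n\ge2s^2$, then efficient statistical query algorithms and low-degree tests fail below $\Gamma\cdot\mstat$.
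\end{theorem}

The rate $\mstat$ is classical. The contribution is the two-sided determination of $\Gamma$, which has two notable consequences. First, correcting errors can make decoding harder. Uniform bit flips cause no gap, but if some of the flipped bits are restored, the efficient sampling rate can rise from order $s$ to order $s^{3/2}$. Second, a sampling rate linear in $s$ is available to efficient methods exactly when $\alpha>1/3$. For $\alpha\le1/3$ they need order $s^2$ measurements, although the correlation conditions of \cite{GS} continue to hold.

Section~\ref{sec:results} states the model and the results, and Section~\ref{sec:examples} evaluates them for the two noise models. Section~\ref{sec:literature} discusses earlier work and the origin of the tools, and Section~\ref{sec:conclusion} lists what remains open. All proofs are in Section~\ref{sec:proofs}.

\subsection{Notation}

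We write $\|\cdot\|_p$ for the $\ell^p$-norm, $B_p$ for its unit ball, and $\|\cdot\|=\|\cdot\|_2$. For a matrix, $\|\Z\|_1$ is the sum of the absolute values of its entries. If $\Q\succeq0$, then $\tail_k(\Q)$ is the sum of all its eigenvalues except the $k$ largest. The orthogonal projection onto a subspace $V$ is $\bm P_V$, and $[x]_+=\max\{x,0\}$. An empirical mean over $N$ samples is denoted by $\E_N$. Constants $c,C>0$ may change from line to line. They depend only on $\kappa$ and on the parameter $c_0$ of Assumption~\ref{ass:design}. Throughout,
\[
 n\ge2,\qquad 0<\eps\le\tfrac1{10},\qquad \Lambda:=\log\big(n/(\beta\eps)\big),
\]
and ``up to logarithmic factors'' means up to $C\Lambda^C$.

\section{Main Results}\label{sec:results}

\subsection{Model Setup and the Statistical Rate}

The samples $(\a_i,y_i)$ are independent copies of a pair $(\a,y)\in\R^n\times\{-1,+1\}$.

\begin{assumption}[Measurement Vectors]\label{ass:design}
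There is $c_0\in(0,1]$ such that:
\begin{itemize}
\item[(M1)] $\P[|\ip\a\v|>\lambda]\le e^{1-c_0\lambda}$ for all unit vectors $\v$ and all $\lambda>0$;
\item[(M2)] for each subspace $V$ of dimension $k\ge1$, the vector $\bm P_V\a$ has a density bounded by $(\sqrt k/c_0)^k$;
\item[(M3)] for $k=2$, this density is at least $c_0$ on the centered disc of radius $c_0$.
\end{itemize}
\end{assumption}

Every isotropic log-concave vector satisfies this with a universal $c_0$ \cite[Lem.~5.7, Thm.~5.14]{LV}. So does every mixture of such vectors.

\begin{assumption}[Signal and Noise]\label{ass:noise}
The vector $\x_0$ is $s$-sparse with $\|\x_0\|=1$, and $b(\a):=\E[y\mid\a]$ satisfies
\begin{itemize}
\item[(N1)] $b(\a)\ip\a{\x_0}\ge0$ almost surely;
\item[(N2)] $\P[|b(\a)|<\beta p^\kappa]\le p$ for all $p\in(0,1]$.
\end{itemize}
\end{assumption}

The flip probability in \eqref{eq:model} is thus $(1-|b(\a_i)|)/2$. A decoder knows $s,\beta,\kappa,c_0,\eps$. It knows neither $b$ nor the law of $\a$. The following benchmark is essentially known \cite{MN,Tsy,MBR}, and we include a short proof.

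\begin{proposition}[Statistical Rate]\label{prop:stat}
Let $\mstat:=s/(\beta^2\eps^{1+2\kappa})$ and $\eta\in(0,\frac12)$. Under Assumptions~\ref{ass:design} and~\ref{ass:noise}, an exponential-time decoder reaches accuracy $\eps$ with probability at least $1-\eta$ from $C\Lambda^C\mstat\log(\eta^{-1})$ samples. Conversely, let $\a$ be standard Gaussian, $\beta\le\frac18$ and $s\ge20$. A decoder that reaches accuracy $\eps$ with probability at least $\frac23$ whenever Assumption~\ref{ass:noise} holds needs $m\ge c\,\mstat$.
\end{proposition}

\subsection{Recovery in Polynomial Time}

\begin{theorem}[Efficient Recovery]\label{thm:upper}
Let Assumptions~\ref{ass:design} and~\ref{ass:noise} hold, let $\Gamma$ be given by \eqref{eq:Gamma}, and let $\eta\in(0,\frac12)$. There is a decoder with running time $(n\log(\eta^{-1})/(\beta\eps))^{C}$ that has the following property. If
\[
 m\ge C\Lambda^C\cdot\Gamma\cdot\mstat\cdot\log(\eta^{-1}),
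\]
then with probability at least $1-\eta$ its output $\hat\x$ satisfies $\|\hat\x-\x_0\|\le\eps$.
\end{theorem}

We count arithmetic operations on real numbers. The convex programs involved need only be solved to inverse polynomial accuracy.

At an iterate $\w$, the decoder takes a subgradient step on the weighted hinge loss $\x\mapsto W(\a)[1-y\ip\a\x]_+$. The weight $W$ is supported in a slab $|\ip\a\w|\le\tau$. Within the slab it is either a fixed bump, or this bump multiplied by a quadratic polynomial in $\a$ that solves a semidefinite program.

The following heuristic explains \eqref{eq:Gamma} for $\kappa=0$. At distance $\eps$ from $\x_0$, a slab of width $\tau=t\eps$ contains about $mt\eps$ samples. The vector $y\a$ carries a signal of strength $\beta$ there, and extracting it takes $s/\beta^2$ samples. The noise can cancel this signal if $t\ge\sqrt\beta$. In doing so, it creates a signal of strength $\beta/t$ in the matrix $y\a\a^T$. Extracting that signal resembles sparse principal component analysis and takes $s^2t^2/\beta^2$ samples. Being prepared for both cases costs
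\[
 m\approx\frac{\max\{s/t,\ s^2t\}}{\beta^2\eps},
\]
which is smallest at $t=s^{-1/2}$. Alternatively, one can take $t=\sqrt\beta$ and pay only for the first term.

\subsection{Computational Lower Bounds}

We use two standard restricted models of computation. A \emph{statistical query algorithm with sample parameter $m$} adaptively submits functions $\phi\colon\R^n\times\{-1,+1\}\to[0,1]$. For each of them it receives an arbitrary number within $\max\{1/m,\sqrt{p(1-p)/m}\}$ of $p=\E[\phi(\a,y)]$; see \cite{FGRVX}. A function of $m$ samples has \emph{samplewise degree at most $D$} if it is a sum of square-integrable functions that each depend on at most $D$ samples; see \cite{BBHLS}. All polynomials of degree at most $D$ are of this form.

\begin{theorem}[Computational Lower Bounds]\label{thm:lower}
Let $\a$ be standard Gaussian, $\beta\le\frac18$, $s\ge2$ and $n\ge2s^2$. Put $m_0:=c\,\Gamma\,\mstat/\log(2s)$. There are laws $P_0$ and $(P_{\v})$ of $(\a,y)$ that satisfy Assumption~\ref{ass:noise} with signals $\e_1$ and $(\x_{\v})$, where $\|\x_{\v}-\e_1\|>2\eps$, and for which the following holds.
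\begin{itemize}
\item[(i)] Let $3\le\ell\le s-2$ be an integer and $m\le m_0/(4\ell^3)$. A statistical query algorithm with sample parameter $m$ that reaches accuracy $\eps$ with probability at least $\frac23$ for each of these laws makes at least $\frac16(n/2)^{(\ell-2)/2}$ queries.
\item[(ii)] Let $D\ge1$ and $m\le m_0/(3D)^3$. Let $\E_0$ refer to $m$ samples from $P_0$, and $\E_1$ to $m$ samples from $P_{\v}$ with $\v$ uniformly random. Every $f$ of samplewise degree at most $D$ satisfies
\[
 (\E_1f-\E_0f)^2\le6D\,(m/m_0)^{1/3}\operatorname{Var}_0(f).
\]
\end{itemize}
\end{theorem}

Any decoder of accuracy $\eps$ distinguishes the two hypotheses in (ii), by checking whether $\|\hat\x-\e_1\|\le\eps$. With $\ell=D=\lceil\Lambda^2\rceil+1$, both parts show that Theorem~\ref{thm:upper} is sharp up to logarithmic factors in the respective model. If $s$ is too small for this choice, then $\Gamma\le s$ is itself logarithmic.

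\section{Examples and Applications}\label{sec:examples}

Logarithmic factors are suppressed in this section. Optimality is meant in the sense of Theorem~\ref{thm:lower}, so it assumes $n\ge2s^2$ and $\beta\le\frac18$.

\subsection{Bounded Noise}

For $\kappa=0$, the smallest error attainable by efficient methods is
\[
 \|\hat\x-\x_0\|\approx\frac{s}{\beta^2m}\cdot\min\{s^{1/2},\beta^{-1/2}\}.
\]
If all bits are flipped with the same probability $(1-\beta)/2$, the second factor disappears; see Remark~\ref{rem:uniform}. Every noise pattern with $\kappa=0$ arises from this uniform one by restoring each flipped bit with a probability that depends on $\a$. Such corrections do not change the worst-case statistical rate. Yet for $\beta\le1/s$ they raise the efficient rate from $s/(\beta^2\eps)$ to $s^{3/2}/(\beta^2\eps)$.

\subsection{Tsybakov Noise}

Let $\beta$ be constant. The statistical rate is $s\eps^{-(1+2\kappa)}$, and the efficient rate is as follows.
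\[
\begin{array}{c|c|c}
 \kappa&\alpha&\Gamma\cdot\mstat\\ \hline
 (0,\frac12]&[\frac23,1)&\min\{s^{3/2+\kappa}\eps^{-(1+2\kappa)},\ s\,\eps^{-2(1+2\kappa)/(2-\kappa)}\}\\[2pt]
 [\frac12,2)&(\frac13,\frac23]&\min\{s^{2}\eps^{-(1+2\kappa)},\ s\,\eps^{-2(1+2\kappa)/(2-\kappa)}\}\\[2pt]
 [2,\infty)&(0,\frac13]&s^2\eps^{-(1+2\kappa)}
\end{array}
\]
For $\kappa=1$, the cube-root rate $m\approx s/\eps^3$ of the sparse maximum score estimator \cite{MBR} becomes $m\approx\min\{s^2/\eps^3,s/\eps^6\}$.

For $\kappa=2$, $\beta=\frac18$ and $\eps=\frac1{10}$, efficient recovery needs order $s^2$ Gaussian measurements. Here $g=\ip\a{\x_0}$ satisfies $\E[yg]\ge c$ and $\E[y\sign(g)\mid|g|]\ge0$, which are the two correlation conditions of \cite{GS}. The linear dependence on $s$ in that work therefore relies on the symmetry of the noise in an essential way.

\section{Related Literature}\label{sec:literature}

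\subsection{Signal Processing and Compressed Sensing}

For noise that depends only on $\ip\a{\x_0}$, convex programs reach an error of order $\sqrt{s\log(n)/m}$ \cite{PV,GS}. Without noise, thresholded gradient methods reach the optimal order $s/m$ up to logarithms \cite{MM,CY}, and \cite{MM2} treats logistic and probit noise. None of these results covers Assumption~\ref{ass:noise}.

Bounded heterogeneous noise was brought into $1$-bit compressed sensing by Awasthi, Balcan, Haghtalab and Zhang \cite{ABHZ}. Zhang, Shen and Awasthi \cite{ZSA} obtained a sampling rate that is nearly linear in $s$ and of order $\beta^{-5}\eps^{-1}$ in the other parameters. The slab width and label count of Zhang and Li \cite{ZL} improve this order to $\beta^{-3}\eps^{-1}$. Our results show that the best order at linear dependence on $s$ is $\beta^{-5/2}\eps^{-1}$, and that the statistical order $\beta^{-2}\eps^{-1}$ costs $s^{3/2}$.

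\subsection{Statistical Learning Theory}

The first polynomial-time algorithm for halfspaces with Tsybakov noise is due to Diakonikolas, Kane, Kontonis, Tzamos and Zarifis \cite{DKKTZ}. Its sample size is polynomial in $n$. Gradient methods were analyzed for $\alpha>1/2$ in \cite{ZL} and for $\alpha>1/3$ in \cite{LZ}. Theorem~\ref{thm:lower} shows that the threshold $1/3$ is a barrier for sparse signals. We know of no earlier efficient method for $\alpha\le1/3$ whose sample size is logarithmic in $n$.

Several of our tools are borrowed. Reweighting by a function of $\a$ alone, its combination with online optimization, and the use of second moments in a slab come from \cite{DKKTZ}. Mirror descent in a slab is used in \cite{ZSA}, and Lemma~\ref{lem:slab}(iii) is a version of an estimate from \cite{DKTZ,LZ}. The semidefinite relaxation is that of sparse principal component analysis \cite{AEJL}. Asking for a spread-out feasible solution is an idea from list-decodable regression \cite{KKK,RY}. What is new in the upper bound is the choice of a slab width that balances first and second moments, together with an analysis that loses only logarithms at every width.

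The lower bound follows the moment-matching approach of \cite{DKS} and the correlation arguments of \cite{FGRVX,BBHLS}. Gaps between $s$ and $s^2$ are known for sparse principal component analysis \cite{BR} and for single-index models whose output is uncorrelated with the signal \cite{WYW}. For Gaussian halfspaces without sparsity, gaps are known when the threshold is non-zero or the noise has no margin condition \cite{DDKWZ,DKKTZ2}. In our instances the threshold is zero, the margin condition holds, and the output is positively correlated with the signal.

\section{Conclusion and Outlook}\label{sec:conclusion}

Heterogeneous noise separates the statistical and the efficient sampling rate of $1$-bit compressed sensing by the factor \eqref{eq:Gamma}. The following points are not settled here.
\begin{itemize}
\item \emph{Hardness for all algorithms.} Theorem~\ref{thm:lower} is unconditional, but it concerns restricted models. We have no reduction from a standard problem such as planted clique.
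\item \emph{Less sparse signals.} Theorem~\ref{thm:upper} holds for all $s$. We do not claim that it is sharp for $n<2s^2$.
\item \emph{Practical decoders.} The powers of $\Lambda$ and the exponent of the running time are large. The guarantee is for a fixed signal and is not uniform.
\end{itemize}

\section{Proofs of the Main Results}\label{sec:proofs}

The decoder works in stages, each of which halves the error. A stage runs an online algorithm and collects a list of candidates along the way. We show that every step either puts a good candidate on the list or makes a definite amount of progress. A regret bound rules out progress at every step, and pairwise comparisons then find a good candidate on the list.

The noise assumption enters through two facts. By (N1), every weight $W=W(\a)$ satisfies
\begin{equation}\label{eq:pos}
 \E[Wy\ip\a{\x_0}]=\E[W\,|b|\,|\ip\a{\x_0}|].
\end{equation}
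By (N2) with $p=\P[\mathcal E]/2$, every event $\mathcal E$ determined by $\a$ satisfies
\begin{equation}\label{eq:mass}
 \E[|b|\ind_{\mathcal E}]\ge\beta\,(\P[\mathcal E]/2)^{1+\kappa}.
\end{equation}

\subsection{Tools From Empirical Process Theory and Online Optimization}

The first lemma is Maurey's empirical method; compare \cite{Zhang}.

\begin{lemma}\label{lem:maurey}
Let $\bm\xi_1,\dots,\bm\xi_N\in[-G,G]^d$. For every $\lambda>0$, the set $\{(\ip{\bm\xi_i}\z)_{i\le N}:\|\z\|_1\le R\}$ is covered by $\exp(C(RG/\lambda)^2\log(2N)\log(2d))$ balls of $\ell^\infty$-radius $\lambda$.
\end{lemma}
\begin{proof}
One ball suffices if $\lambda\ge RG$. Otherwise, write $\z$ as the mean of a random element of $\{\bm 0,\pm R\e_1,\dots,\pm R\e_d\}$, and average $M=\lceil2(RG/\lambda)^2\log(4N)\rceil$ independent copies. By Hoeffding's inequality, some outcome approximates all $N$ inner products to within $\lambda$. There are at most $(2d+1)^M$ outcomes.
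\end{proof}

The second lemma is the chaining argument of Rudelson and Vershynin \cite{RV}.

\begin{lemma}\label{lem:chain}
Let $\mathcal H\ni0$ be a class of functions of $\a$, bounded by $G\ge1$, with $\E[h^2]\le\sigma^2$ for all $h\in\mathcal H$. Suppose that on any $N$ points it is covered by $e^{H/\lambda^2}$ balls of $\ell^\infty$-radius $\lambda$, for every $\lambda>0$, where $H\ge1$. Put $H'=H\log^2(2NG)$. Then
\[
 \E\sup_{h\in\mathcal H}\big|(\E_N-\E)[yh^2]\big|\le C\big(\sigma\sqrt{H'/N}+H'/N\big),
\]
and the same holds with $y$ replaced by $1$.
\end{lemma}
\begin{proof}
Symmetrize with independent random signs $\epsilon_i$, condition on the samples, and let $R^2=\sup_h\sum_ih(\a_i)^2$. If $h,h'\in\mathcal H$ differ by at most $\lambda$ on the sample, then $h^2-h'^2$ has $\ell^2$-norm at most $2R\lambda$ and $\ell^1$-norm at most $2R\lambda\sqrt N$. Dudley's chaining from $\lambda=G$ down to $\lambda=N^{-1/2}$ therefore gives
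\[
 \E_\epsilon\sup_h\Big|\sum_i\epsilon_iy_ih(\a_i)^2\Big|\le CR\sqrt{H'}.
\]
The same estimate with $y=1$ yields $\E R^2\le N\sigma^2+C\sqrt{H'\,\E R^2}$. Hence $\E R^2\le C(N\sigma^2+H')$, and the claim follows.
\end{proof}

The third tool is the regret bound for following the regularized leader. We apply it to the function $\frac{L-1}2\|\cdot\|_p^2$, which is $1$-strongly convex for $\|\cdot\|_p$, and use $\|\g\|_L\le e\|\g\|_\infty$.

\begin{theorem}[{\cite[Thm.~2.11]{SS}}]\label{thm:regret}
Let $T\subset\sqrt{2s}B_1\subset\R^n$ be compact and convex. Let $L\ge\max\{2,\log n\}$, $p=L/(L-1)$ and $\mu>0$. Given $\g_1,\g_2,\ldots\in\R^n$, let $\v_j$ maximize $\mu\ip{\sum_{i<j}\g_i}\v-\frac{L-1}2\|\v\|_p^2$ over $\v\in T$. Then for all $J$ and all $\v\in T$,
\[
 \sum_{j\le J}\ip{\g_j}{\v-\v_j}\le\frac{Ls}\mu+e^2\mu\sum_{j\le J}\|\g_j\|_\infty^2.
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:upper} (Efficient Recovery)}

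Put $L=C_0\Lambda$ and $\Pi=Ln/(\beta\eps)$. The constant $C_0$ is chosen last, and no other constant depends on it. In particular, $L$ may be assumed to exceed any given constant. A quantity is \emph{negligible}, written $\ngl$, if its absolute value is at most $\Pi^Ce^{-cL}$. For large $C_0$ it is then smaller than any prescribed power of $\Pi^{-1}$. All main terms below are at least $\Pi^{-C}$. The integrands that we modify on events of negligible probability are bounded by $\Pi^C$, so their means change negligibly.

\subsubsection*{Parameters of a stage}

A stage starts from a radius $r\in[\eps,1]$ and an $s$-sparse vector $\bar\x$ with $\|\bar\x-\x_0\|\le r$. Let
\[
 T=B_2\cap\sqrt{2s}B_1,\qquad\mathcal D=\bar\x+rT.
\]
Then $\x_0\in\mathcal D$. Every $\w\in\mathcal D$ satisfies $\|\w-\x_0\|\le2r$ and $\|\w\|\le3$. Fix a relative width $t\in[\Pi^{-C},L^{-10}]$ and put
\[
 \tau=tr,\qquad\rho=rL^{-2},\qquad\delta=L^{-4},\qquad\theta=L^{-8},\qquad k=\lceil L/\log L\rceil.
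\]
The slab is called \emph{thin} if $L^5t^2\le\beta\tau^\kappa$. With a sufficiently large constant $C_1$, the batch size is
\begin{equation}\label{eq:N}
 N=\Big\lceil\frac{L^{C_1}s}{\beta^2\tau^{1+2\kappa}}\Big\rceil\ \text{ for a thin slab},\qquad
 N=\Big\lceil\frac{L^{C_1}(s+t^2s^2)}{\beta^2\tau^{1+2\kappa}}\Big\rceil\ \text{ otherwise}.
\end{equation}
For large $C_0$ we have $\log N\le L$.

Define a linear map $\bm J\colon\R^n\to\R^{n+1}$ and a cutoff by
\[
 \tilde\a=\bm J\a=(\ip\a{\bar\x}/r,\ \a),\qquad\chi=\ind\{\|\tilde\a\|_\infty\le L\}.
\]
If $\chi=0$ and $|\ip\a\w|\le Lr/2$, then $\|\a\|_\infty>L$ or $|\ip\a{\w-\bar\x}|>Lr/2$. So (M1) gives
\begin{equation}\label{eq:cut}
 \P[\chi=0,\ |\ip\a\w|\le Lr/2]=\ngl\qquad\text{whenever }\|\w-\bar\x\|\le9r.
\end{equation}

\subsubsection*{The plain weight}

For $\w\in\mathcal D$, put $\nu(\w)=\max\{\|\w\|,\tau\}\le3$ and
\[
 \omega_{\w}=\chi\,\nu(\w)\big[1-|\ip\a\w|/\tau\big]_+^2,\qquad
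 S(\w)=\E[\omega_{\w}y\ip\a{\x_0}],\qquad A(\w)=\E[\omega_{\w}y\ip\a\w].
\]
We call $\w$ \emph{far} if $\dist(\x_0,\spann\{\w\})\ge\rho$.

\begin{lemma}\label{lem:slab}
Let $\w\in\mathcal D$.
\begin{itemize}
\item[(i)] $\E[\omega_{\w}]\le\nu(\w)\P[|\ip\a\w|\le\tau]\le C\tau$.
\item[(ii)] If $\w$ is far, then $S(\w)\ge S_0:=c\beta\rho\tau^{1+\kappa}$.
\item[(iii)] If $\w$ is far and the slab is thin, then $A(\w)\le\frac34S(\w)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from (M2) for one-dimensional subspaces. Now let $\w$ be far and write $\nu=\nu(\w)$. Choose orthonormal vectors $\e,\e'$ with $\w\in\spann\{\e\}$ and $\x_0=\rho_1\e+\rho_2\e'$, where $\rho_1\ge0$ and $\rho_2\ge\rho$.

By (M3) and \eqref{eq:cut}, the event
\[
 \{0\le\ip\a\e\le c_0\tau/(2\nu),\ \ c_0/4\le\ip\a{\e'}\le c_0/2,\ \ \chi=1\}
\]
has probability at least $c\tau/\nu$. On this event, $\omega_{\w}\ge\nu/4$ and $\ip\a{\x_0}\ge c_0\rho/4$. Hence \eqref{eq:pos} and \eqref{eq:mass} give $S(\w)\ge c\nu\rho\beta(\tau/\nu)^{1+\kappa}$. This proves (ii), since $\nu\le3$.

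For (iii), let $\mathcal E=\{|\ip\a{\x_0}|\le2\tau\}$. On the support of $\omega_{\w}$,
\[
 b\ip\a\w\le|b|\tau\le\tfrac12|b||\ip\a{\x_0}|+\tau\ind_{\mathcal E}.
\]
We claim that $\E[\omega_{\w}\ind_{\mathcal E}]\le C\tau^2/\rho$. If $\|\w\|\le\tau$, this follows from $\nu=\tau$ and $\P[\mathcal E]\le C\tau$. Otherwise, the two constraints confine $(\ip\a\e,\ip\a{\e'})$ to a parallelogram of area at most $8\tau^2/(\nu\rho)$, and (M2) applies. Therefore $A(\w)\le\frac12S(\w)+C\tau^3/\rho$. For a thin slab, $\tau^2/\rho^2=L^4t^2\le\beta\tau^\kappa/L$, so the last term is at most $S_0/4$.
\end{proof}

\subsubsection*{Quadratic weights}

For a slab that is not thin, we use the semidefinite relaxation
\[
 \mathcal Z=\{\Z\in\R^{(n+1)\times(n+1)}:\ \Z\succeq0,\ \tr\Z\le2,\ \|\Z\|_1\le6s\}.
\]
Put $\Q_{\Z}=\bm J^T\Z\bm J$ and $q_{\Z}=\tilde\a^T\Z\tilde\a=\a^T\Q_{\Z}\a$. With $\z_0=(1,(\x_0-\bar\x)/r)$, the matrix $\Z_0=\z_0\z_0^T$ belongs to $\mathcal Z$, and $\Q_{\Z_0}=\x_0\x_0^T/r^2$.

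\begin{lemma}\label{lem:quad}
Every $\Z\in\mathcal Z$ satisfies $0\le\chi q_{\Z}\le6sL^2$ and $\P[\chi q_{\Z}>9L^2]=\ngl$. If $\tail_k(\Q_{\Z})\ge\delta$, then also $\P[q_{\Z}\le2\theta]=\ngl$.
\end{lemma}
\begin{proof}
The first bound follows from $\|\Z\|_1\le6s$. Next, write $\Z=\sum_l\mu_l\z_l\z_l^T$ with unit vectors $\z_l$, weights $\mu_l\ge0$ and $\sum_l\mu_l\le2$. Let $\z_l'$ consist of the last $n$ entries of $\z_l$. If $\chi=1$, then
\[
 q_{\Z}\le8L^2+2\sum_l\mu_l\big[\ip\a{\z_l'}^2-L^2\big]_+.
\]
The sum has negligible mean by (M1), and Markov's inequality gives the second bound.

Now let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\Q_{\Z}$, and suppose that $\sum_{j>k}\lambda_j\ge\delta$. The numbers $\min\{1,k\lambda_j/\delta\}$ sum to at least $k$. Indeed, if $\lambda_k\ge\delta/k$, the first $k$ of them equal $1$, and otherwise those with $j>k$ are not truncated. The vector they form thus dominates an average of indicator vectors of $k$-element sets. Consequently, there is a random $k$-dimensional subspace $V$, independent of $\a$, with
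\[
 q_{\Z}\ge(\delta/k)\,\E_V\|\bm P_V\a\|^2.
\]
If $q_{\Z}\le2\theta$, then $\|\bm P_V\a\|^2\le4k\theta/\delta=4kL^{-4}$ with probability at least $\frac12$ over $V$. The unit ball of $\R^k$ has volume at most $(2\pi e/k)^{k/2}$. By Fubini's theorem and (M2),
\[
 \P[q_{\Z}\le2\theta]\le2\big(C\sqrt k\,L^{-2}\big)^k\le2L^{-k}\le2e^{-L}.\qedhere
\]
\end{proof}

Put $\Delta=\theta S_0/8$, and define
\[
 F_{\w}(\Z)=\E\big[y\ip\a\w\,\omega_{\w}\,(q_{\Z}-\theta)\big].
\]
Let $\hat F_{\w}(\Z)$ be the corresponding empirical mean over a batch of $N$ samples. This one batch will serve all iterates $\w$, so we need a uniform estimate.

\begin{lemma}\label{lem:uniform}
If the slab is not thin, then with probability at least $\frac34$,
\begin{equation}\label{eq:uniform}
 \sup_{\w\in\mathcal D,\ \Z\in\mathcal Z}|\hat F_{\w}(\Z)-F_{\w}(\Z)|\le\Delta.
\end{equation}
\end{lemma}
\begin{proof}
Let $\psi_\pm(x)=[1-|x|]_+(1\pm x)/2$ and $f(q)=\sqrt{1+\min\{q,36L^2\}}$ for $q\ge0$. These functions are $1$-Lipschitz, and
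\begin{align*}
 \ip\a\w\,\omega_{\w}&=\tau\chi\,\nu(\w)\,(\psi_+^2-\psi_-^2)(\ip\a\w/\tau),\\
 q-\theta&=f(q)^2-(1+\theta)f(0)^2+[q-36L^2]_+.
\end{align*}
Moreover, $[q-36L^2]_+\le4[\sqrt q-3L]_+^2$ and $|\ip\a\w\omega_{\w}|\le3\tau\chi$. Consider the classes
\begin{align*}
 \mathcal H_1&=\{\xi\chi\,\psi_\pm(\ip\a\w/\tau)f(q_{\Z}):\ \w\in\mathcal D,\ \Z\in\mathcal Z,\ 0\le\xi\le\sqrt{\nu(\w)}\},\\
 \mathcal H_2&=\{\chi[\sqrt{q_{\Z}}-3L]_+:\ \Z\in\mathcal Z\}.
\end{align*}
Since $\bm 0\in\mathcal Z$, both contain the zero function, and the supremum in \eqref{eq:uniform} is at most
\[
 C\tau\sup_{h\in\mathcal H_1}\big|(\E_N-\E)[yh^2]\big|+C\tau\sup_{h\in\mathcal H_2}(\E_N+\E)[h^2].
\]
Both classes are bounded by $CL\sqrt s$. We have $\E[h^2]\le CL^2\tau$ on $\mathcal H_1$ by Lemma~\ref{lem:slab}(i), and $\E[h^2]=\ngl$ on $\mathcal H_2$ by Lemma~\ref{lem:quad}.

Where $\chi=1$, each $h$ is a $CL$-Lipschitz function of $\xi\in[0,\sqrt3]$, of $q_{\Z}$, and of
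\[
 \ip\a\w/\tau=\ip\a{\bar\x}/\tau+\ip\a{\v/t},\qquad\v\in T.
\]
Apply Lemma~\ref{lem:maurey} to the vectors $\chi\a$ with $R=\sqrt{2s}/t$, and to the matrices $\chi\tilde\a\tilde\a^T$ with $R=6s$. It shows that both classes satisfy the covering hypothesis of Lemma~\ref{lem:chain} with $H=L^CH_0$, where $H_0=s/t^2+s^2$. The expected supremum in \eqref{eq:uniform} is therefore at most
\[
 L^C\tau\big(\sqrt{H_0\tau/N}+H_0/N\big)+\ngl.
\]
By \eqref{eq:N}, $\sqrt{H_0\tau/N}\le L^{-C_1/2}\beta r\tau^\kappa$ and $H_0/N\le L^{-C_1}\beta r\tau^\kappa\cdot(\beta\tau^\kappa/t)$. As the slab is not thin, $\beta\tau^\kappa<L^5t^2\le t$. Since $\Delta=cL^{-10}\beta r\tau^{1+\kappa}$, the expectation is at most $\Delta/4$ for large $C_1$. Markov's inequality completes the proof.
\end{proof}

The next lemma is deterministic. It either finds a quadratic weight that is positive with overwhelming probability, or it confines all feasible matrices to a subspace of small dimension.

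\begin{lemma}\label{lem:alternative}
Given $\w$ and the batch, one can compute in polynomial time one of the following:
\begin{itemize}
\item[(I)] a matrix $\Z\in\mathcal Z$ with $\hat F_{\w}(\Z)\le0$ and $\tail_k(\Q_{\Z})\ge\delta$;
\item[(II)] a subspace $V\subset\R^n$ of dimension at most $2k$ such that $\tr(\bm P_{V^\perp}\Q_{\Z})\le4\delta$ for all $\Z\in\mathcal Z$ with $\hat F_{\w}(\Z)\le-\Delta$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $(\lambda,\bm M)$ range over $0\le\lambda\le1$, $0\preceq\bm M\preceq\lambda\bm I$, $\tr\bm M\le\lambda k$, and put
\[
 G(\Z;\lambda,\bm M)=\delta^{-1}\tr\big((\lambda\bm I-\bm M)\Q_{\Z}\big)-\tfrac32\lambda-(1-\lambda)\big(\hat F_{\w}(\Z)/\Delta+\tfrac12\big).
\]
This function is affine in $\Z$ and in $(\lambda,\bm M)$, with coefficients at most $\Pi^C$. Both domains are compact and have semidefinite descriptions of polynomial size. By the minimax theorem and convex programming, we can compute $\Z^*$ and $(\lambda^*,\bm M^*)$ with
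\[
 \max_{\Z}G(\Z;\lambda^*,\bm M^*)<1+\min_{\lambda,\bm M}G(\Z^*;\lambda,\bm M).
\]
By Ky Fan's principle, the minimum on the right equals
\[
 \min\big\{\tail_k(\Q_{\Z^*})/\delta-\tfrac32,\ \ -\hat F_{\w}(\Z^*)/\Delta-\tfrac12\big\}.
\]
If it is at least $-\frac12$, then $\Z^*$ satisfies (I).

Otherwise, $G(\Z;\lambda^*,\bm M^*)<\frac12$ for all $\Z\in\mathcal Z$. For every $\Z$ with $\hat F_{\w}(\Z)\le-\Delta$, this gives
\[
 \tr\big((\lambda^*\bm I-\bm M^*)\Q_{\Z}\big)<2\lambda^*\delta.
\]
If $\lambda^*=0$, no such $\Z$ exists, and we take $V=\{\bm 0\}$. If $\lambda^*>0$, let $V$ be spanned by the eigenvectors of $\bm M^*/\lambda^*$ with eigenvalue at least $\frac12$. Then $\dim V\le2k$ and $\bm P_{V^\perp}\preceq2(\bm I-\bm M^*/\lambda^*)$, which proves (II).
\end{proof}

\subsubsection*{Generating candidates}

\begin{definition}[One Run]\label{def:run}
If the slab is not thin, draw a batch of $N$ samples to define $\hat F$. Then perform the following for $j=1,\dots,N$.
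\begin{enumerate}
\item Compute $\v_j\in T$ from $\g_1,\dots,\g_{j-1}$ as in Theorem~\ref{thm:regret}, with $\mu=\sqrt{s/(N\tau)}$. Put $\w_j=\bar\x+r\v_j$.
\item For a thin slab, put $W_j=\omega_{\w_j}$ and $V_j=\{\bm 0\}$. Otherwise, apply Lemma~\ref{lem:alternative} to $\w_j$. In case (I), put $W_j=\omega_{\w_j}(q_{\Z}-\theta)$ and $V_j=\{\bm 0\}$. In case (II), put $W_j=\omega_{\w_j}$ and $V_j=V$.
\item In $U_j=V_j+\spann\{\w_j\}$, take a cubic grid of mesh $\rho/\sqrt{2k+1}$. Normalize its non-zero points within distance $3r$ of $\bar\x$, and add them to the list.
\item Draw a fresh sample $(\a,y)$ and put $\g_j=W_j(\a)\,y\,\a$.
\end{enumerate}
\end{definition}

Each step adds at most $(CL^3)^{2k+1}\le e^{CL}$ vectors to the list, so a run takes polynomial time. Normalization at most doubles the distance to $\x_0$. Hence all listed vectors lie within $9r$ of $\bar\x$. Call step $j$ a \emph{hit} if $\dist(\x_0,U_j)\le2\rho$. A hit puts a vector within $6\rho$ of $\x_0$ on the list.

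\begin{proposition}\label{prop:run}
A run has a hit with probability at least $\frac12$.
\end{proposition}
\begin{proof}
For a slab that is not thin, condition on a batch that satisfies \eqref{eq:uniform}. We first show that every step that is not a hit satisfies
\begin{equation}\label{eq:progress}
 \E\big[\ip{\g_j}{\x_0-\w_j}\ \big|\ \text{past}\big]\ge4\Delta.
\end{equation}
At such a step, $\w=\w_j$ is far. Write $S=S(\w)$ and $A=A(\w)$, so that $\theta S\ge\theta S_0=8\Delta$.

Suppose that case (I) occurs. By Lemma~\ref{lem:quad}, $W_j\ge\theta\omega_{\w}$ outside an event of negligible probability. So \eqref{eq:pos} gives $\E[W_jy\ip\a{\x_0}]\ge\theta S-\ngl$. On the other hand, $\E[W_jy\ip\a\w]=F_{\w}(\Z)\le\Delta$ by \eqref{eq:uniform}. Subtracting proves \eqref{eq:progress}.

In all other cases $W_j=\omega_{\w}$, and the left-hand side of \eqref{eq:progress} equals $S-A$. It suffices to show that $A\le\frac34S$. For a thin slab this is Lemma~\ref{lem:slab}(iii). In case (II), suppose that $A>\frac34S$. By (M1), outside an event of negligible probability, the support of $\omega_{\w}$ satisfies
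\[
 |\ip\a{\x_0}|\le\tau+|\ip\a{\x_0-\w}|\le3Lr.
\]
Since $q_{\Z_0}=\ip\a{\x_0}^2/r^2$, we obtain
\[
 F_{\w}(\Z_0)\le\frac\tau{r^2}\,\E\big[\omega_{\w}|b|\ip\a{\x_0}^2\big]-\theta A
 \le3LtS-\tfrac34\theta S+\ngl\le-\tfrac12\theta S\le-4\Delta.
\]
Hence $\hat F_{\w}(\Z_0)\le-\Delta$, and (II) yields $\|\bm P_{V^\perp}\x_0\|^2\le4\delta r^2=4\rho^2$. The step would be a hit, a contradiction. This proves \eqref{eq:progress}.

Next, Lemma~\ref{lem:slab}(i) and Lemma~\ref{lem:quad} give $\E[\|\g_j\|_\infty^2\mid\text{past}]\le L^2\E[W_j^2]\le CL^6\tau$ at every step. Let $J$ be the number of steps before the first hit, with $J=N$ if there is none. The event $\{j\le J\}$ is determined before $\g_j$ is drawn. Thus \eqref{eq:progress} and Theorem~\ref{thm:regret}, applied with $\v=(\x_0-\bar\x)/r$, give
\[
 4\Delta\,\E[J]\le\E\sum_{j\le J}\ip{\g_j}{\x_0-\w_j}\le r\big(Ls/\mu+C\mu NL^6\tau\big)\le rL^7\sqrt{sN\tau}.
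\]
The conditional probability of no hit is therefore at most
\[
 \frac{\E[J]}N\le CL^{17}\Big(\frac{s}{N\beta^2\tau^{1+2\kappa}}\Big)^{1/2}\le\frac14.
\]
With Lemma~\ref{lem:uniform}, a hit occurs with probability at least $(\frac34)^2\ge\frac12$.
\end{proof}

\subsubsection*{Selecting a candidate}

\begin{lemma}\label{lem:select}
Let $\mathcal C$ be a finite set of unit vectors within $9r$ of $\bar\x$, and suppose that $\|\x^\circ-\x_0\|\le6\rho$ for some $\x^\circ\in\mathcal C$. Let $\eta'\in(0,\frac12)$ and
\[
 N'=\big\lceil L^C\log(|\mathcal C|/\eta')/(\beta^2r^{1+2\kappa})\big\rceil.
\]
From $N'$ fresh samples, and in time polynomial in $n$, $N'$ and $|\mathcal C|$, one can select $\hat\x\in\mathcal C$ such that $\|\hat\x-\x_0\|\le r/4$ with probability at least $1-\eta'$.
\end{lemma}
\begin{proof}
Put $c_1=c_0/128$. For $\x,\x'\in\mathcal C$, let
\[
 \mathcal E(\x,\x')=\{\ip\a\x\ge c_1r,\ \ \ip\a{\x'}\le-c_1r,\ \ \chi=1\}.
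\]
Let $\hat\x$ maximize the score $\min_{\x'}\E_{N'}[y\ind_{\mathcal E(\x,\x')}]$. We have $\P[\chi=1]\le CLr$. This is trivial for $r>\frac12$, and otherwise follows from $\|\bar\x\|\ge\frac12$ and (M2). By Bernstein's inequality and a union bound, with probability at least $1-\eta'$, all these empirical means are within $\beta r^{1+\kappa}/L$ of their expectations.

By (M1), $|\ip\a{\x^\circ-\x_0}|<c_1r$ outside an event of negligible probability. Outside this event, (N1) gives $b\ge0$ on every $\mathcal E(\x^\circ,\x')$ and $b\le0$ on every $\mathcal E(\x,\x^\circ)$. In particular, the score of $\x^\circ$ is at least $-2\beta r^{1+\kappa}/L$.

Now let $\x\in\mathcal C$ with $\|\x-\x^\circ\|\ge r/8$. Put $\e=(\x-\x^\circ)/\|\x-\x^\circ\|$. Choose a unit vector $\e'\perp\e$ whose span contains $\x+\x^\circ$. By (M3), the event
\[
 \{c_0/4\le\ip\a\e\le c_0/2,\ \ |\ip\a{\e'}|\le c_1r\}
\]
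has probability at least $cr$. On this event, $c_1r\le\ip\a\x\le5r$ and $\ip\a{\x^\circ}\le-c_1r$. By \eqref{eq:cut}, $\P[\mathcal E(\x,\x^\circ)]\ge cr$. By \eqref{eq:mass}, the score of $\x$ is at most $-c\beta r^{1+\kappa}$, which is below that of $\x^\circ$. Hence $\|\hat\x-\x_0\|\le r/8+6\rho\le r/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Start with $\bar\x=\bm 0$ and $r=1$. In each stage, perform $\lceil\log_2(2L/\eta)\rceil$ independent runs, merge their lists, and apply Lemma~\ref{lem:select} with $\eta'=\eta/(2L)$. By Proposition~\ref{prop:run}, the result satisfies $\|\hat\x-\x_0\|\le r/4$ with probability at least $1-\eta/L$. The best $s$-term approximation of $\hat\x$ is then within $r/2$ of $\x_0$. Use it as the next $\bar\x$, and halve $r$. Stop after the stage with $\eps\le r<2\eps$. There are at most $L$ stages, so the last $\hat\x$ has error at most $\eps$ with probability at least $1-\eta$.

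It remains to choose $t$. We use the same value in all stages and evaluate \eqref{eq:N} for $r\ge\eps$.
\begin{itemize}
\item For $t=L^{-10}$, we get $N\le L^C\,s\,\mstat$.
\item For $t=L^{-10}s^{-1/2}$, we get $N\le L^C\,s^{1/2+\kappa}\,\mstat$.
\item For $\kappa<2$ and $t=L^{-10}(L^{-5}\beta\eps^\kappa)^{1/(2-\kappa)}$, every slab is thin. We get $N\le L^C(\beta\eps^\kappa)^{-(1+2\kappa)/(2-\kappa)}\mstat$.
\end{itemize}
The best of these choices gives $N\le L^C\Gamma\mstat$. A run uses at most $2N$ samples. The merged list has size at most $e^{CL}\log(2/\eta)$, so selection uses at most $L^C\mstat\log(\eta^{-1})$ samples. Since $e^{CL}=(n/(\beta\eps))^{CC_0}$, the running time is as claimed.
\end{proof}

\begin{remark}[Uniform Bit Flips]\label{rem:uniform}
Suppose that $\kappa=0$ and $|b|\equiv\beta$, and take $t=L^{-10}$. For every far $\w$, we have $A(\w)\le\beta\tau\E[\omega_{\w}]\le C\beta\tau^2\le\frac34S_0$. The conclusion of Lemma~\ref{lem:slab}(iii) thus holds, and the decoder may treat the slab as thin. It then needs only $L^C\mstat\log(\eta^{-1})$ samples.
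\end{remark}

\subsection{Proof of Theorem~\ref{thm:lower} (Computational Lower Bounds)}\label{subsec:lower}

Let $\eps_1=3\eps$. For a unit vector $\v\perp\e_1$, put
\[
 \x_{\v}=\frac{\e_1+\eps_1\v}{\sqrt{1+\eps_1^2}},\qquad u=\frac{a_1}{\eps_1},\qquad z=\ip\a\v,\qquad\beta_u=\beta\min\{1,\eps_1|u|\}^\kappa.
\]
Then $\|\x_{\v}-\e_1\|>2\eps$ and $\sign\ip\a{\x_{\v}}=\sign(u+z)$. The variable $z$ is standard Gaussian and independent of $u$. The density of $u$ is at most $\eps_1$, and $\beta_u\le\beta\eps_1^\kappa|u|^\kappa$. Since $\P[|a_1|<p]\le p$, every $b$ with $|b|\ge\beta_u$ satisfies (N2). In this subsection, $\v$ ranges over the normalized indicator vectors of the $(s-1)$-element subsets of $\{2,\dots,n\}$.

\subsubsection*{The noise pattern}

Let $t_0=(8\beta\eps_1^\kappa)^{1/(2-\kappa)}$ for $\kappa<2$, and $t_0=0$ otherwise. Put $t=\max\{t_0,s^{-1/2}\}\le1$. By \eqref{eq:Gamma},
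\begin{equation}\label{eq:tGamma}
 t^{1+2\kappa}\le C/\Gamma,\qquad\max\{1,t^{2\kappa-1}\}\le\max\{1,st^{1+2\kappa}\}\le Cs/\Gamma.
\end{equation}
Let $\xi(u)=2/(e^{u^2/2}-1)\le4/u^2$. For $u>0$, define
\[
 b(u,z)=\beta_u\cdot\begin{cases}\sign(u+z)+2\cdot\ind\{z\ge-u\},&u\le t,\\ \sign(u+z)+\xi(u)\,\ind\{-u\le z\le0\},&u>t.\end{cases}
\]
Extend this by $b(-u,-z)=-b(u,z)$, and put $b_0(u)=\E_z[b(u,z)]$. Let $P_{\v}$ and $P_0$ be the laws with $\E[y\mid\a]=b(u,z)$ and $\E[y\mid\a]=b_0(u)$, respectively.

These laws are well defined. For $u\ge1$ we have $\beta_u\xi(u)\le4\beta\le\frac12$. For $t<u<1$ we have $\beta_u\xi(u)\le4\beta\eps_1^\kappa u^{\kappa-2}\le\frac12$ by the choice of $t_0$. Hence $|b|\le\frac58$ everywhere.

Almost surely, $b$ has the sign of $u+z$ and $|b|\ge\beta_u$. So $P_{\v}$ satisfies Assumption~\ref{ass:noise} with signal $\x_{\v}$. For $0<u\le t$, it is clear that $b_0(u)\ge\beta_u$. For $u>t$,
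\[
 b_0(u)=\beta_u\,\frac{\P[|z|\le u]}{1-e^{-u^2/2}}\ge\beta_u,
\]
because $\P[|z|>u]\le e^{-u^2/2}$. So $P_0$ satisfies Assumption~\ref{ass:noise} with signal $\e_1$.

The factor $\xi(u)$ is chosen to cancel the first moment outside the slab $|u|\le t$. With $\varphi$ the standard normal density,
\begin{equation}\label{eq:cancel}
 \E_z[z\,b(u,z)]=\beta_u\big(2\varphi(u)-\xi(u)(\varphi(0)-\varphi(u))\big)=0\qquad\text{for }u>t.
\end{equation}

\begin{lemma}\label{lem:corr}
Let $R_{\v}=dP_{\v}/dP_0-1$, and let $X$ be the size of the intersection of the supports of $\v$ and $\v'$. If the constant in the definition of $m_0$ is small enough, then
\[
 0\le\mathcal K(\v,\v'):=\E_{P_0}[R_{\v}R_{\v'}]\le X^3/m_0.
\]
\end{lemma}
\begin{proof}
We have $R_{\v}=y(b-b_0)/(1+yb_0)$. Summing over $y$ and expanding in the orthonormal Hermite polynomials $h_j$ gives
\[
 \mathcal K(\v,\v')=\sum_{j\ge1}\alpha_j\ip\v{\v'}^j,\qquad
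 \alpha_j=\E_u\Big[\frac{\hat b_j(u)^2}{1-b_0(u)^2}\Big],\qquad\hat b_j(u)=\E_z[b(u,z)h_j(z)].
\]
The denominator is at least $\frac12$. By symmetry, it suffices to consider $u>0$.

For $u\le t$, we have $\sum_{j\ge1}\hat b_j(u)^2\le9\beta_u^2$. For $u>t$, we have $\hat b_1(u)=0$ by \eqref{eq:cancel}, and
\[
 b(u,z)-\beta_u=\beta_u\big(\xi(u)\ind\{-u\le z\le0\}-2\cdot\ind\{z<-u\}\big).
\]
Cram\'er's inequality $|h_j(z)|\le1.09\,e^{z^2/4}$ \cite[22.14.17]{AS} and Parseval's identity now give, for $u>t$ and $j\ge1$,
\[
 \hat b_j(u)^2\le C\beta_u^2(1+u^{-2})e^{-u^2/2},\qquad\sum_{i\ge1}\hat b_i(u)^2\le C\beta_u^2(1+u^{-3})e^{-u^2/2}.
\]
Put $E=\beta^2\eps^{1+2\kappa}=s/\mstat$ and $I=1+\int_t^1u^{2\kappa-2}\,du$. Integration over $u$ yields
\[
 \alpha_1\le CEt^{1+2\kappa},\qquad\sup_j\alpha_j\le CEI,\qquad\sum_j\alpha_j\le CEI/t\le CEI\sqrt s.
\]
By \eqref{eq:tGamma}, $\alpha_1\le CE/\Gamma$ and
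\[
 I\le1+\log(1/t)\max\{1,t^{2\kappa-1}\}\le Cs\log(2s)/\Gamma.
\]
Let $\varrho=\ip\v{\v'}=X/(s-1)\le2X/s$. If $\varrho\le\frac12$, then
\[
 \mathcal K\le\alpha_1\varrho+2\varrho^2\sup_j\alpha_j\le\frac{C\log(2s)\,X^2}{\Gamma\mstat}.
\]
If $\varrho>\frac12$, then $X\ge s/4$, and
\[
 \mathcal K\le\sum_j\alpha_j\le\frac{C\log(2s)\,s^{5/2}}{\Gamma\mstat}\le\frac{C\log(2s)\,X^3}{\Gamma\mstat}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Increasing $m$ only restricts the permitted answers, so we may assume $m=m_0/(4\ell^3)$. Choose a prime $q\in[n/(2s),n/s]$. Then $q\ge\max\{s,\sqrt{n/2}\}$ and $(s-1)q\le n-1$. Identify a subset of $\{2,\dots,n\}$ with $\{1,\dots,s-1\}\times\mathbb F_q$. The graphs of the polynomials over $\mathbb F_q$ of degree at most $\ell$ give a family $\mathcal V$ of $q^{\ell+1}$ vectors $\v$ with $X\le\ell$ for all distinct pairs.

Fix a query $\phi$, with means $p_0$ under $P_0$ and $p_{\v}$ under $P_{\v}$. Say that it \emph{excludes} $\v$ if $p_0$ is not a permitted answer under $P_{\v}$. In that case $d=|p_{\v}-p_0|$ satisfies $d>1/m$ and $p_{\v}(1-p_{\v})<md^2$, so
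\[
 p_0(1-p_0)\le p_{\v}(1-p_{\v})+d\le2md^2.
\]
Also $0<p_0<1$, because $d>0$ and $P_{\v}\ll P_0$. Suppose that $J$ vectors of $\mathcal V$ are excluded with the same sign of $p_{\v}-p_0=\E_{P_0}[(\phi-p_0)R_{\v}]$. Sum over them, apply the Cauchy--Schwarz inequality, and use $\operatorname{Var}_{P_0}(\phi)\le p_0(1-p_0)$. Lemma~\ref{lem:corr} then gives
\[
 \frac{J^2}{2m}\le\sum_{\v,\v'}\mathcal K(\v,\v')\le\frac{Js^3+J^2\ell^3}{m_0}.
\]
Hence $J\le s^3$, and each query excludes at most $2s^3$ vectors.

Now answer each query with $p_0$ whenever this is permitted. Under $P_0$, the output is within $\eps$ of $\e_1$ with probability at least $\frac23$. Let $\v$ be uniform on $\mathcal V$, and suppose that the algorithm makes at most $M$ queries. With probability at least $1-2Ms^3/q^{\ell+1}$, it runs in the same way under $P_{\v}$ as under $P_0$. An output within $\eps$ of $\e_1$ is a failure under $P_{\v}$. Thus $\frac23-2Ms^3/q^{\ell+1}\le\frac13$, which gives $M\ge q^{\ell-2}/6$.
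\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
The likelihood ratio of the two hypotheses is $\E_{\v}\prod_{i\le m}(1+R_{\v}(\a_i,y_i))$. Expand the product. Under $P_0$, a term with more than $D$ factors $R_{\v}$ is orthogonal to $f$, and terms with different index sets are orthogonal to each other. By the Cauchy--Schwarz inequality,
\[
 (\E_1f-\E_0f)^2\le\operatorname{Var}_0(f)\cdot\E_{\v,\v'}\sum_{j=1}^D\binom mj\mathcal K(\v,\v')^j,
\]
where $\v,\v'$ are independent. Put $\lambda=3D(m/m_0)^{1/3}\le1$. By Lemma~\ref{lem:corr} and $1+x^3\le e^{3x}$ for $x\ge0$, the sum is at most $(1+mX^3/m_0)^D-1\le e^{\lambda X}-1$. The variable $X$ is hypergeometric with mean $(s-1)^2/(n-1)\le\frac12$. Its moment generating function is dominated by that of a binomial variable with the same mean \cite[Thm.~4]{Hoe}. Therefore $\E[e^{\lambda X}]\le\exp((e^\lambda-1)/2)\le1+2\lambda$.
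\end{proof}

\subsection{Proof of Proposition~\ref{prop:stat}}

\begin{proof}
For the upper bound, use the stages in the proof of Theorem~\ref{thm:upper} with a different list. Take a $\rho$-net of the $s$-sparse unit vectors, and keep its points within $2r$ of $\bar\x$. This list has size at most $e^{CsL}$, so Lemma~\ref{lem:select} needs at most $L^C\mstat\log(\eta^{-1})$ samples per stage.

For the lower bound, use $\x_{\v},u,z,\beta_u$ from Subsection~\ref{subsec:lower}, now with $b=\beta_u\sign(u+z)$. By the Varshamov--Gilbert bound, there are at least $e^{(s-1)/8}$ vectors $\v$, with entries $\pm(s-1)^{-1/2}$ on $\{2,\dots,s\}$ and zeros elsewhere, whose pairwise distances are at least $1$. The signals $\x_{\v}$ are then more than $2\eps$ apart. Compare each of these laws with the one given by $b_0=\beta_u\sign(u)$. The Kullback--Leibler divergence is at most the $\chi^2$-divergence, which is
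\[
 \E\Big[\frac{(b-b_0)^2}{1-b_0^2}\Big]\le C\,\E\big[\beta_u^2\ind\{|u|\le|z|\}\big]\le C\beta^2\eps^{1+2\kappa}.
\]
Fano's inequality gives $(s-1)/12\le Cm\beta^2\eps^{1+2\kappa}+\log2$. For $s\ge20$, this implies $m\ge c\,\mstat$.
\end{proof}

\end{document}
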